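\documentclass[a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }
{\hfill\rule{0.5em}{0.5em}\medskip}
\newcommand{\LL}{\mathbb L}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathcal F}
\newcommand{\step}[2]{\medskip\noindent{\bf Step #1.} {\it #2}\par\smallskip}

\begin{document}

\title{Foliations near a Cantor black hole:\\ a short proof of absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\footnotesize
\textsc{Abstract.} Baillif, Gabard and Gauld proved that a dimension-one foliation on the long tube $\mathbb S^1\times\LL_+$ is either ultimately vertical or has a closed unbounded set of horizontal circles among its leaves. They obtained the corresponding alternative on $M\times\LL_+$ for every separable, squat manifold $M$. We give a short proof of these results. Both sides of the alternative come from one application of the fact that closures and interiors of saturated sets are saturated, and no foliated chart has to be extended along a leaf. A few more lines show that the alternative holds without squatness.
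\end{quote}

\section{Introduction}

By a manifold we mean a non-empty, connected, Hausdorff, locally Euclidean space, metrisable or not. The \emph{closed long ray} $\LL_{\ge0}$ is $\omega_1\times[0,1)$ with the lexicographic order topology. Removing its least point $0$ gives the \emph{long ray} $\LL_+$, and doubling it gives the \emph{long line} $\LL$. Each segment $[0,\alpha]$ with $\alpha>0$ is order-isomorphic to $[0,1]$. Each countable subset of $\LL_+$ is bounded (above), so increasing sequences converge.

Every one-manifold is homeomorphic to $\mathbb S^1$, $\RR$, $\LL_+$ or $\LL$, see Kneser \cite{Kneser58}. The last two are called \emph{long}. This classification is the only theorem quoted in our proof.

Foliations are topological ones, as in \cite[Definition 1.1]{BGG}. Thus a dimension-one foliation is a maximal atlas of charts in $\RR\times\RR^m$ whose coordinate changes have the form $(u,v)\mapsto(g(u,v),h(v))$. A \emph{box} is such a chart with image all of $\RR\times\RR^m$. The $\RR^m$-component $p$ of a box is its \emph{transverse coordinate}, and the fibres of $p$ are its \emph{plaques}. Making the factor $\RR^m$ discrete in every box defines the \emph{leaf topology}. Its components are the \emph{leaves}, which are one-manifolds. A union of leaves is \emph{saturated}.

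\begin{defn}
A space $Y$ is \emph{squat} if all continuous maps $\LL_+\to Y$ are eventually constant. A foliation on $M\times\LL_+$ is \emph{ultimately vertical} if, for some $\alpha\in\omega_1$, its restriction to $M\times(\alpha,\omega_1)$ is the product foliation by the \emph{vertical rays} $\{x\}\times(\alpha,\omega_1)$.
\end{defn}

Our subject is the `black hole' theorem of Baillif, Gabard and Gauld \cite[Theorem 1.3]{BGG}. From it they deduce the existence of open surfaces without foliations.

\begin{theorem}\label{tube}
For a dimension-one foliation $\FF$ on $\mathbb S^1\times\LL_+$, exactly one of the following holds:
\begin{itemize}
\item[\rm(i)] the heights $\alpha$ at which $\mathbb S^1\times\{\alpha\}$ is a leaf form a closed unbounded subset of $\LL_+$;
\item[\rm(ii)] $\FF$ is ultimately vertical.
\end{itemize}
\end{theorem}

We prove it in their general form, which combines Theorem 5.2 of \cite{BGG} with the product case of Proposition 5.3 there. For a foliation on $M\times\LL_+$, put
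\[
C=\{\alpha\in\LL_+ : M\times\{\alpha\}\mbox{ is saturated}\}.
\]

\begin{theorem}\label{main}
Let $\FF$ be a dimension-one foliation on $M\times\LL_+$, where the manifold $M$ is separable and squat.
\begin{itemize}
\item[\rm(i)] If no leaf is long, then $C$ is closed and unbounded.
\item[\rm(ii)] If some leaf is long, then $\FF$ is ultimately vertical.
\end{itemize}
\end{theorem}

The original proof treats the two cases separately, and both rest on a Tube Lemma, which places a compact arc of a leaf inside a single foliated chart. The hard point in (ii) is that the set $A\subset M$ over which the foliation is eventually vertical is open. To see this, the authors construct uncountably many tubes and use a pigeonhole argument to find a neighbourhood all of whose leaves are long. They then carry a dense set of these leaves from one horizontal level to another through a further tube. The first part of this argument recurs in the sequel \cite[Proposition 1.4]{BGG2}. For the subject as a whole see Gauld's book \cite{Gauld}. Our numbering and comparison refer to the arXiv version of \cite{BGG}.

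The proof below omits the Tube Lemma, the pigeonhole argument and the transport between levels. Instead we exhibit an increasing family of \emph{closed} sets $Z_\beta$, each vertical above height $\beta$, such that every leaf lies in one of them. Countably many leaves then lie in a single $Z_\beta$, and so does the interior of their closure, which is an open saturated set. This gives at once the openness of $A$ and the bound needed for (i).

Several ingredients are retained from \cite{BGG}: the use of squatness to straighten one long leaf, the closedness of verticality, the appeal to the connectedness of $M$, and the device of bounding the leaves through a countable dense set and iterating. What is new is to apply that device to the sets $Z_\beta$, so that it also settles the vertical case.

The same method removes one hypothesis. Call a subset of $M\times\LL_+$ \emph{bounded} if its projection to $\LL_+$ is bounded. We have not seen the following statement elsewhere.

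\begin{theorem}\label{nosquat}
Theorem \ref{main} holds for every separable manifold $M$, with `unbounded' in place of `long'.
\end{theorem}

Section \ref{basic} recalls two classical facts, with proofs. Theorem \ref{main} is proved in Section \ref{holes} and Theorem \ref{tube} is deduced in Section \ref{consequences}. Section \ref{drop}, which is not needed for either, proves Theorem \ref{nosquat}.

\section{Two basic facts}\label{basic}

The first belongs to elementary foliation theory, for which see \cite{HH}.

\begin{lemma}\label{sat}
The closure, the interior and the frontier of a saturated set are saturated.
\end{lemma}

\begin{proof}
A set is saturated exactly when it is open and closed in the leaf topology, that is, when it has the form $\RR\times T$ in every box. The closure, interior and frontier of $\RR\times T$ are again of this form.
\end{proof}

The second is well known for real-valued maps, see \cite[Satz 3]{KK}, and is a special case of \cite[Lemma 4.3]{BGG}.

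\begin{lemma}\label{squat}
Metric spaces are squat.
\end{lemma}

\begin{proof}
Let $f:\LL_+\to(Y,d)$ be continuous. For each integer $k\ge1$ some tail $[\alpha_k,\omega_1)$ has image of diameter at most $1/k$. Otherwise we could choose $s_1<s_2<\cdots$ with $d(f(s_{2n-1}),f(s_{2n}))>1/k$ for all $n$, although $\langle s_n\rangle$ converges. So $f$ is constant beyond $\sup_k\alpha_k$.
\end{proof}

\section{Absorption by the black hole}\label{holes}

Let $\FF$ be a dimension-one foliation on $M\times\LL_+$. For $\beta\in\LL_+$, let $A_\beta$ be the set of $x\in M$ such that the map $t\mapsto(x,t)$ on $(\beta,\omega_1)$ is continuous for the leaf topology. This means that transverse coordinates are locally constant along $\{x\}\times(\beta,\omega_1)$, and it implies that this ray lies in one leaf. Put
\[
A=\bigcup_\beta A_\beta,\qquad
Z_\beta=\bigl(M\times(0,\beta]\bigr)\cup\bigl(A_\beta\times\LL_+\bigr).
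\]
Both $A_\beta$ and $Z_\beta$ increase with $\beta$.

\begin{lemma}\label{closed}
The sets $A_\beta$, and hence the sets $Z_\beta$, are closed. If $A_\beta=M$ for some $\beta$, then $\FF$ is ultimately vertical.
\end{lemma}

\begin{proof}
Let $x\in\overline{A_\beta}$ and $t>\beta$. Choose an open neighbourhood $V\times J$ of $(x,t)$ inside a box, with $J\subset(\beta,\omega_1)$ an interval. For $y\in V\cap A_\beta$ the transverse coordinate $p(y,\cdot)$ is constant on $J$. Letting $y\to x$ shows that $p(x,\cdot)$ is constant on $J$. Thus $x\in A_\beta$.

Suppose $A_\beta=M$. A continuous injection between one-manifolds is open, so the rays $\{x\}\times(\beta,\omega_1)$ are open and connected in the leaf topology. They are therefore the leaves of the restriction of $\FF$ to $M\times(\beta,\omega_1)$. In a box of this restriction, each of $p$ and the projection to $M$ is locally a continuous function of the other, so the atlas too is that of the product foliation.
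\end{proof}

\begin{lemma}\label{leaf}
If $M$ is squat, then every leaf lies in some $Z_\beta$. Moreover $A\neq\varnothing$ if and only if some leaf is long.
\end{lemma}

\begin{proof}
By the classification, a leaf is the union of a $\sigma$-compact set and at most two closed long rays. The $\sigma$-compact part is bounded, so it lies in some $Z_\beta$. In particular, a leaf containing a vertical ray must be long.

Let $e=(f,g):\LL_{\ge0}\to M\times\LL_+$ parametrise one of the closed long rays. As $M$ is squat, after transferring an initial segment to the $\sigma$-compact part we may assume that $f$ has a constant value $x$. Then $g$ is continuous and injective, hence strictly monotone. It is unbounded by Lemma \ref{squat}, since bounded subsets of $\LL_+$ are metrisable. So $g$ is a homeomorphism onto a tail $[\gamma,\omega_1)$, on which $(x,t)=e(g^{-1}(t))$. Hence $x\in A_\gamma$, and the ray lies in $Z_\gamma$.
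\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
There are four steps.

\step{1}{For each $\alpha\in\LL_+$ there are an open saturated set $S_\alpha$ and a $\beta\in\LL_+$ with
\[
M\times(0,\alpha)\subset S_\alpha\subset Z_\beta .
\]}

Let $E$ be the union of the leaves through a countable dense subset of $M\times(0,\alpha)$, and let $S_\alpha$ be the interior of $\overline E$. This set contains $M\times(0,\alpha)$ and is saturated by Lemma \ref{sat}. By Lemma \ref{leaf}, the countably many leaves of $E$ lie in a single $Z_\beta$. Since $Z_\beta$ is closed, it contains $S_\alpha$.

\step{2}{$A$ is open.}

Let $x\in A_\gamma$, and apply Step 1 with $\alpha>\gamma$. The ray $\{x\}\times(\gamma,\omega_1)$ lies in one leaf and meets $S_\alpha$, so it lies in $S_\alpha$. Fix $t>\max\{\beta,\gamma\}$. Then $\{y\in M:(y,t)\in S_\alpha\}$ is an open neighbourhood of $x$. It is contained in $A_\beta$ because $S_\alpha\subset Z_\beta$.

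\step{3}{If $A\ne\varnothing$, then $\FF$ is ultimately vertical.}

Being open in a separable space, $A$ has a countable dense subset. This lies in some $A_\gamma$, which is closed, so $A=A_\gamma$. Thus $A_\gamma$ is non-empty, open and closed. Hence $A_\gamma=M$, and Lemma \ref{closed} applies.

\step{4}{If $A=\varnothing$, then $C$ is closed and unbounded.}

Now $Z_\beta=M\times(0,\beta]$. From any $\alpha_0$, Step 1 yields $\alpha_0<\alpha_1<\cdots$ with
\[
M\times(0,\alpha_n)\subset S_{\alpha_n}\subset M\times(0,\alpha_{n+1}).
\]
Put $\lambda=\sup_n\alpha_n$. Then $M\times(0,\lambda)=\bigcup_nS_{\alpha_n}$ is saturated, and so is its frontier $M\times\{\lambda\}$. Hence $C$ is unbounded. If $t\in\overline C$, then $M\times\{t\}$ is the intersection of the saturated sets $\overline{M\times(C\cap J)}$, where $J$ runs over the neighbourhoods of $t$. Hence $C$ is closed.

\medskip
By the last assertion of Lemma \ref{leaf}, Step 4 gives (i) and Step 3 gives (ii).
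\end{proof}

\section{Consequences for the long tube}\label{consequences}

Metrisable manifolds are separable, and they are squat by Lemma \ref{squat}. So Theorem \ref{main} applies to all of them, and in particular to the circle.

\medskip
\begin{proof}[Proof of Theorem \ref{tube}]
If a circle $\mathbb S^1\times\{\alpha\}$ is saturated, the leaves in it are one-manifolds continuously injected into it, hence open in it. By connectedness there is only one. So $C$ is exactly the set of heights in (i), and Theorem \ref{main} shows that (i) or (ii) holds. They exclude each other because $C$ is bounded in case (ii).
\end{proof}

\begin{rem}{\rm
The decomposition of leaves in Lemma \ref{leaf} also gives a brief form of the argument for \cite[Theorem 1.2]{BGG}, that a dimension-one foliation on a manifold of dimension $m+1\ge2$ has exactly $\mathfrak c$ leaves. In a box take $T=\{0\}\times[0,1]^m$. It is compact, so closed, and it is therefore closed and discrete in the leaf topology. A leaf is a countable union of sequentially compact sets, each of which meets $T$ in a finite set. So $T$ meets $\mathfrak c$ leaves. There are no more, since a manifold of positive dimension has $\mathfrak c$ points \cite[Theorem 2.9]{Nyikos}.}
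\end{rem}

\section{Squatness can be dropped}\label{drop}

Without squatness a long leaf need not force verticality. There is a separable surface foliated with a long leaf \cite[Theorem 1.3]{BGG2}, and one can place a copy of this foliation on every level. This is why Theorem \ref{nosquat} speaks of unbounded leaves.

\medskip
\begin{proof}[Proof of Theorem \ref{nosquat}]
Squatness entered Section \ref{holes} only through Lemma \ref{leaf}. If all leaves are bounded, then $A=\varnothing$ and each leaf lies in some $Z_\beta$, so Steps 1 and 4 apply unchanged.

Suppose that a leaf $L$ is unbounded. By the proof of Step 3, it suffices to show that $A$ is open and non-empty. Define the sets $S_\alpha$ as in Step 1. They are still open and saturated, and they cover $M\times\LL_+$.

\step{A}{If $S_\alpha$ contains a vertical ray over $x$, then $x$ is interior to $A$.}

Let $V\cong\RR^m$ be an open neighbourhood of $x$. Sending $M-V$ to $\infty$ defines a continuous map $M\to V\cup\{\infty\}\cong\mathbb S^m$. By Lemma \ref{squat}, every continuous map $\LL_{\ge0}\to M$ is therefore eventually constant or eventually outside $V$. The proof of Lemma \ref{leaf} now shows that each leaf lies in one of the closed sets
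\[
Z_\beta\cup\bigl((M-V)\times\LL_+\bigr).
\]
As in Step 1, so does $S_\alpha$, for some $\beta$. Choose $t>\beta$ with $(x,t)\in S_\alpha$. Then $\{y\in V:(y,t)\in S_\alpha\}$ is a neighbourhood of $x$ contained in $A_\beta$.

\step{B}{Some $S_\alpha$ contains a vertical ray.}

We use the interlacing argument familiar from neighbourhoods of the diagonal in $\omega_1\times\omega_1$. Choose $\alpha$ with $L\subset S_\alpha$. Being unbounded, $L$ contains a closed long ray $e=(f,g)$ with $g$ unbounded. Since $g$ is bounded on initial segments, it is unbounded on every tail. If $S_\alpha$ contained no vertical ray, we could choose inductively $s_1<s_2<\cdots$ and heights $t_n$ with
\[
g(s_n)<t_n<g(s_{n+1}),\qquad (f(s_n),t_n)\notin S_\alpha .
\]
The points $(f(s_n),t_n)$ would converge to $e(\sup_n s_n)\in S_\alpha$, which is impossible because $S_\alpha$ is open.

\medskip
Steps A and B give $A\neq\varnothing$. Over each $x\in A$ there is a vertical ray lying in one leaf, hence in some $S_\alpha$. So $A$ is open by Step A.
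\end{proof}

\end{document}
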